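\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Claim}[Thm]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\sS}{\mathsf S}
\newcommand{\sW}{\mathsf W}
\newcommand{\sE}{\mathsf E}
\newcommand{\sN}{\mathsf N}

\begin{document}

\begin{abstract}
Let $K$ be a fibered knot in a closed orientable 3-manifold whose monodromy is complicated, that is, has translation distance at least three in the arc and curve complex. We prove that every surgery on $K$ whose slope meets the boundary of the fiber at least twice is hyperbolic. If the distance is at least five, once is enough. These thresholds are sharp. For a complicated fibered knot in $S^3$, every non-trivial surgery is hyperbolic, except possibly those of slopes $0$ and $\pm1$.
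\end{abstract}

\title{Hyperbolic Dehn surgery on complicated fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All but finitely many Dehn surgeries on a hyperbolic knot give hyperbolic manifolds. By geometrization, each of the others is reducible, toroidal, or a Seifert fibered space of Heegaard genus at most two. For a fibered knot one can ask how much complexity in the monodromy $h$ is needed to exclude these exceptions. We measure complexity by the translation distance $\ell(h)$ in the arc and curve complex of the fiber $F$, and write $d$ for the intersection number of the surgery slope with $\partial F$. For $p/q$ surgery in $S^3$ we have $d=|p|$.

We recall what is known.

Thompson \cite{T} calls $h$ {\it complicated} when $\ell(h)\geq3$. She showed that for such a knot in $S^3$, integral surgery with $p\geq3$ gives neither a reducible manifold, a toroidal manifold, nor a lens space. Following a suggestion of Futer she extended this to other manifolds, and showed that for $d\geq6$ the surgered manifold is hyperbolic or small Seifert fibered. The Seifert fibered case remained open for every $d$.

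Cengiz \cite{C}, following Bachman and Schleimer \cite{BS} and Johnson \cite{J}, treated the case $d=1$ for fibers of genus at least two. His results give $\ell(h)\leq3$ if the surgered manifold is $S^3$ or is reducible, $\ell(h)\leq4$ if it is toroidal or a lens space, and $\ell(h)\leq6$ if it has Heegaard genus two. Stas \cite{St} bounded $\ell(h)$ by the Euler characteristic of an essential surface. The cusp estimates of Futer and Schleimer \cite{FS} also lead to hyperbolic surgeries, but require a distance that grows with the genus of $F$.

We prove that {\it the surgered manifold is hyperbolic if $h$ is complicated and $d\geq2$, and also if $\ell(h)\geq5$ and $d\geq1$.} There are non-hyperbolic surgeries with $(d,\ell)=(2,2)$ and with $(d,\ell)=(1,4)$, so these thresholds cannot be lowered. When $F$ has genus at least two we show as well that the Heegaard genus is at least three.

For a complicated fibered knot in $S^3$ we conclude that only the slopes $0$ and $\pm1$ can give non-trivial exceptional surgeries. We do not decide whether these three slopes ever do. We also sharpen Thompson's conclusion about knots with lens space surgeries from $\ell(h)\leq2$ to $\ell(h)\leq1$. This is the bound that the Berge conjecture predicts, by the theorem of Banks and Rathbun \cite{BR} on tunnel number one knots.

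The paper is arranged as follows.

In Section 2 we state the main theorem and treat spheres and tori, by counting how long an arc of intersection with the fibers can survive. In Section 3 we treat lens spaces. The double sweep-out used there comes from \cite{G}, \cite{T} and \cite{C}. We add a description of the level at which inessential arcs disappear.

Section 4 is the heart of the proof. For a genus two Heegaard surface the count just fails when $d\leq2$, and we close the gap with a permutation argument and a study of the signs of the saddles. Section 5 deals with fibers of genus one and gives the examples. Section 6 returns to $S^3$, and improves Thompson's bounds for surfaces of higher genus.

\section{Warm-up cases: spheres and tori}

Let $K$ be a fibered knot in a closed orientable 3-manifold, with exterior $X$, fibration $\theta:X\to\mathbb R/\mathbb Z$, fibers $F_t\cong F$ of positive genus, and monodromy $h$. Let $M$ be the result of surgery along a slope $\gamma$ whose intersection number with $\partial F$ is $d\geq1$. Let $K'\subset M$ be the core of the new solid torus.

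\begin{Def}
The vertices of the arc and curve complex are the isotopy classes of essential arcs and of essential (non-trivial, non-peripheral) circles in $F$. Isotopies may move endpoints along $\partial F$. Two classes are {\it disjoint}, and at distance at most one, if they have disjoint representatives; otherwise they {\it cross}. Let $\ell(h)$ be the least distance from a vertex to its image under $h$. We call $h$ {\it simple} if $\ell(h)\leq2$, and {\it complicated} otherwise.
\end{Def}

Two fibers split $X$ into two products. Product disks or annuli over $\alpha$ and $\beta$, one in each, can be made disjoint exactly when $\alpha$ is disjoint from both $\beta$ and $h(\beta)$. So these are the notions of \cite{T}, with product disks taken up to isotopy.

\begin{Thm}\label{Main}
If $h$ is complicated and $d\geq2$, or if $\ell(h)\geq5$, then $M$ is hyperbolic. More precisely:

\noindent{\rm(a)} If $M$ {\rm(1)} is reducible, {\rm(2)} is toroidal, or {\rm(3)} has Heegaard genus at most one, then $\ell(h)\leq\lceil4/d\rceil$.

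\noindent{\rm(b)} If {\rm(4)} $M$ has Heegaard genus two and $F$ has genus at least two, or {\rm(5)} $M$ is Seifert fibered and $F$ has genus one, then $\ell(h)\leq4$, and $\ell(h)\leq2$ when $d\geq2$.
\end{Thm}

\begin{Coro}\label{Sphere}
Let $K$ be a non-trivial knot in $S^3$.

\noindent{\rm(a)} If $K$ is fibered with complicated monodromy, then surgery on $K$ is hyperbolic for every slope $p/q\in\mathbb Q\setminus\{0,\pm1\}$. It has Heegaard genus at least three if $|p|\geq2$.

\noindent{\rm(b)} If $K$ has a non-trivial lens space surgery, then $K$ is fibered and $\ell(h)\leq1$.
\end{Coro}

The corollary is proved in Section 6. The first sentence of the theorem follows from (a) and (b) by geometrization.

\medskip
\noindent Proof of Theorem \ref{Main}:

If $h$ is reducible, a reducing curve is disjoint from its image. If $h$ is periodic, the same holds for a shortest essential arc in an invariant hyperbolic metric. In both cases $\ell(h)\leq1$. So we assume throughout that $h$ is pseudo-Anosov, and hence that $X$ is hyperbolic.

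Let $P\subset X$ be a connected, oriented, properly embedded surface with $n>0$ boundary components, of slope $\gamma$ and transverse to the fibers. Suppose $\theta|P$ is Morse with distinct critical values. We work in the cover $F\times\mathbb R$, regard $t$ as time, and project level curves to $F$. The deck transformation $\tau$, which advances time by one period, acts on these curves by $h^{\pm1}$.

The preimage of $\partial P$ consists of $nd$ lines, which we call {\it tracks}. A track is positive or negative according as its orientation runs forward or backward in time. A regular fiber meets $P$ in circles and in $m$ arcs, and the arcs pair the positive tracks with the negative ones. Thus $n$ is even. We set
$$m=nd/2,\qquad r=\lceil m/2\rceil .$$

A saddle changes the level set by surgery along a band attached to one side of $P$. So the curves just before it are disjoint from those just after it. The saddle is {\it essential} if none of the curves involved, before or after, bounds a disk in $F$. At all other critical points the arcs change only by an isotopy with ends on the tracks.

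The essential saddles divide time into {\it gaps}. An essential saddle {\it kills} at most two arcs, as many new arcs are {\it born}, and the remaining arcs {\it survive}. If it kills two arcs, it exchanges their negative ends.

The next count is standard; see \cite{BS} and \cite[Section 3]{C}.

\begin{Claim}\label{saddles}
There are at most $-\chi(P)$ essential saddles in a period.
\end{Claim}

\begin{proof}
Cut $P$ along regular levels into pieces with at most one critical point each. Define the index of a piece to be its Euler characteristic minus half the number of level arcs in its boundary. This is $1$ for a center, $-1$ for a saddle and $0$ otherwise, and the indices add up to $\chi(P)$.

Every center lies in a disk of $P$ bounded by a cutting circle. A maximal such disk has index $1$ and abuts a saddle piece, which is inessential since $F$ is incompressible. No piece abuts two maximal disks, for its third boundary circle would bound a larger one. So the centers and inessential saddles together contribute at most $0$.
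\end{proof}

\begin{Claim}\label{count}
Suppose all level arcs of $P$ are essential in $F$. If $k\geq1$ and $-\chi(P)\leq kr$, then $\ell(h)\leq k$.
\end{Claim}

\begin{proof}
If there are no essential saddles, every arc is disjoint from its translate. Otherwise mark, periodically, at most $k$ essential saddles per period, leaving at most $r-1$ unmarked ones between consecutive marks. These kill at most $2r-2<m$ arcs, so some arc survives from each mark to the next. Arcs chosen on the two sides of a mark are disjoint. This gives a path of length at most $k$ from an arc $\alpha$ to $\tau\alpha$.
\end{proof}

\noindent Cases 1 and 2:
Take an essential sphere in $M$, or if there is none an incompressible torus, meeting $K'$ minimally. It does meet $K'$, as $X$ is hyperbolic. Its intersection $P$ with $X$ is incompressible and boundary incompressible. Level arcs join different components of $\partial P$, so they are essential in $P$. By the usual innermost disk and outermost arc argument they are essential in $F$. Since
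$$-\chi(P)\leq n\leq\lceil4/d\rceil\, r,$$
Claim \ref{count} finishes these cases.

\section{Main theorem, Case 3}

Let $\Sigma$ be a Heegaard surface of $M$, for now of any genus, onto which $K'$ cannot be isotoped. Let $f:M\to[0,1]$ be the associated sweep-out, and put $K'$ in thin position. Choose an interval $[a,b]$ of regular values of $f|K'$ running from just above a minimum to just below a maximum. For $s\in[a,b]$ let $P_s=f^{-1}(s)\cap X$. We take its $n$ boundary components to be transverse to all fibers.

\medskip
\noindent Step 1: Choosing a level.

An inessential arc of a transverse intersection $P_s\cap F_t$ which is outermost in $F_t$ cuts off a half-disk, possibly containing circles. Call the arc {\it low} or {\it high} according as the half-disk lies below or above $P_s$ near the arc. Call $s$ low or high if there is such an arc for some $t$. Both conditions are open.

Isotope the fibration so that the small bridge disks at the levels $a$ and $b$ lie in fibers. Then $a$ is low and $b$ is high. No level is both low and high. Indeed the two half-disks would be disjoint, whether or not they lay in the same fiber, and moving $K'$ across them would either thin $K'$ or put it on a level surface (see \cite[Section 4]{G}, \cite{HRS}).

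Let $s_1$ be the infimum of the high levels, and $s_0\leq s_1$ the supremum of the low levels below $s_1$. For $s\in[s_0,s_1]$, all level arcs are essential in $F$.

We may assume that $(\theta,f)$ is a stable map on $X\cap f^{-1}[a,b]$. Its critical values form a graph in the $(t,s)$-annulus, the {\it graphic}; see \cite{KS}. The vertices are cusps and crossings, and we take them to have distinct heights $s$. Edges are never horizontal or vertical, since neither function has critical points. The isotopy class of $P_s\cap F_t$ is locally constant off the graphic.

Some region with a low arc reaches the height $s_0$ from below without meeting it. It must do so at a vertex. This is not a cusp, because one edge at a cusp consists of centers, and the regions on its two sides have the same arcs. So it is a crossing. Let $\sS,\sW,\sE,\sN$ be the level sets in the regions below, before, after and above the crossing. Then $\sS$ contains a low arc $\zeta$, cutting off a half-disk $\Delta$ that meets $\partial F$ in a segment $\kappa$. All arcs of $\sW$ and $\sE$ are essential.

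\medskip
\noindent Step 2: The crossing.

The sets $\sW$ and $\sE$ arise from $\sS$ by surgery along disjoint bands $b_1$ and $b_2$ respectively, and $\sN$ by surgery along both. Each band has a foot on $\zeta$ and lies outside $\Delta$, since otherwise an inessential arc would remain. So both bands lie on the upper side of $\sS$.

At a level $s_0-\epsilon$ the two corresponding saddles change the isotopy class of an arc, so they are essential. Put $P=P_{s_0}$, and call its essential saddles away from the crossing {\it ordinary}. By Claim \ref{saddles},
\begin{equation}\label{ord}
\text{there are at most $-\chi(P)-2$ ordinary saddles in a period.}
\end{equation}

Let $C_i$ be the component of $\sS$ containing the other foot of $b_i$; it may be $\zeta$. Let $u\leq3$ be the number of distinct arcs among $\zeta,C_1,C_2$. In passing from $\sW$ to $\sE$ we regard the $u$ arcs on the corresponding tracks as killed. All the others survive.

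\begin{Claim}\label{vertex}
Every arc of $\sW$ is disjoint from every arc of $\sE$, unless $C_1=C_2=C$ is essential. In that case:

\noindent{\rm1.} all arcs of $\sW$ and $\sE$ are disjoint from $C$;

\noindent{\rm2.} each arc of $\sW$ crosses at most one arc of $\sE$, and conversely;

\noindent{\rm3.} the arcs of $\sW$ and $\sE$ ending on a given track are disjoint, except possibly for the two tracks of $\zeta$.
\end{Claim}

\begin{proof}
Components of $\sS$ are disjoint from those of $\sW$ and $\sE$. This gives 1, and we need only compare the new arcs of $\sW$ with the new arcs of $\sE$. Shrink $\Delta$ into $\partial F$, so that the bands become disjoint arcs starting on $\partial F$. The new arcs made by $b_i$ then lie in a neighborhood of $b_i\cup C_i$, or of $b_i$ alone if $C_i=\zeta$. These neighborhoods are disjoint unless $C_1=C_2=C\neq\zeta$.

In that case $C$ is not an inessential circle, since the arcs of $\sW$ are essential. If $C$ is an inessential arc, its half-disk is disjoint from $\Delta$ for the same reason. The new arcs are then parallel to $b_1$ and to $b_2$, so they are disjoint. If $C$ is an essential circle, there is just one new arc on each side. If $C$ is an essential arc, each new arc follows $C$ from one of its ends and leaves along a band. Both bands are on the same side of $C$, so the two new arcs starting from a given end of $C$ are disjoint. This gives 2 and 3.
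\end{proof}

\begin{Claim}\label{count2}
If $-\chi(P)\leq kr$, then $\ell(h)\leq k$.
\end{Claim}

\begin{proof}
If $r=1$, choose an arc in each gap. Each ordinary saddle costs distance at most one and the crossing at most two, so (\ref{ord}) gives the result.

If $r\geq2$, repeat the proof of Claim \ref{count} at the level $s_0-\epsilon$, where only $\sS$ contains inessential arcs. Mark the saddle between $\sS$ and $\sE$, and every $r$th essential saddle before it within one period. The saddle between $\sW$ and $\sS$ is unmarked, so all the chosen arcs are essential.
\end{proof}

Now let $\Sigma$ be a Heegaard torus. Since $X$ is hyperbolic, $K'$ cannot be isotoped onto $\Sigma$. As $-\chi(P)=n\leq\lceil4/d\rceil\,r$, Claim \ref{count2} finishes Case 3.

\section{Main theorem, Case 4}

Suppose $M$ has Heegaard genus two and $F$ has genus at least two. By Case 1 we may assume that $M$ is irreducible. A genus two Heegaard surface $\Sigma$ is then strongly irreducible. Put $k=4$ if $d=1$, and $k=2$ if $d\geq2$. We must show that $\ell(h)\leq k$.

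\medskip
\noindent Step 1: $K'$ lies on $\Sigma$.

If $d=1$, then $K'$ is a fibered knot in $M$. Cengiz proved that if a fibered knot with fiber of genus at least two lies on a strongly irreducible Heegaard surface of genus $g\geq2$, then either that surface is isotopic to the union of two fibers, or the monodromy moves some curve a distance at most $2g-2$ \cite[Section 2]{C}. Here the union of two fibers has genus at least four, so $\ell(h)\leq2$.

Let $d\geq2$, and put $Q=\Sigma\cap X$. The slope of $\partial Q$ meets $\gamma$ once, so it is not the slope of $\partial F$ and is not null-homologous in $X$. Hence $Q$ is connected, and $\chi(Q)=-2$. If $Q$ is incompressible, it is also boundary incompressible, and Claim \ref{count}, applied to the slope of $\partial Q$, gives $\ell(h)\leq2$.

Otherwise one of the handlebodies has an essential disk missing $K'$. Cutting along it, we find $K'$ on the boundary of a solid torus summand. If $K'$ winds zero times around this solid torus, it bounds a disk. If it winds at least twice, it is a cable. Both are impossible as $X$ is hyperbolic. So $K'$ is isotopic to the core, and $K$ has tunnel number one. By \cite{BR}, an unknotting tunnel of a fibered knot in any 3-manifold can be isotoped to an essential arc of $F$ which is disjoint from its image. So $\ell(h)\leq1$.

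\medskip
From now on $K'$ cannot be isotoped onto $\Sigma$. We use the notation of Section 3, with $-\chi(P)=n+2$. There are at most $n$ ordinary saddles in a period.

\medskip
\noindent Step 2: The cases settled by counting.

If $d\geq3$, then $n+2\leq2r$: for $n=2$ we have $r\geq2$, and for $n\geq4$ we have $2r\geq3n/2$. If $d=1$ and $n\in\{2,6\}$, then $n+2=4r$. Claim \ref{count2} applies in these cases.

If $d=1$ and $n\geq8$, we average over the tracks, as in \cite{J} and \cite{C}. Following the arc that ends on a given track through one period gives a path from an arc to its translate. Each ordinary saddle contributes at most $4$ to the total length of these $n$ paths. By Claim \ref{vertex} the crossing contributes at most $6$. So $n\,\ell(h)\leq4n+6$, and $\ell(h)\leq4$.

There remain the case $d=2$, $n\geq4$, and the two cases $(d,n)=(1,4)$ and $(2,2)$, in which $m=2$.

\medskip
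\noindent Step 3: $d=2$ and $n\geq4$.

Here $m=n=2r$ and $r\geq2$. Suppose that $h$ is complicated. By inserting times at which nothing happens, we may assume that there are exactly $2r$ ordinary times in a period. Renumber the times by the integers, so that the crossing occurs at the multiples of $2r+1$, with $\sW$ in the gap $(-1,0)$ and $\sE$ in the gap $(0,1)$.

First, {\it no arc is alive in $r+1$ consecutive gaps.} For suppose $\alpha$ is alive from $i$ to $i+r+1$. The $r-1$ times strictly between $i+r+1$ and $i+2r+1$ kill at most $2r-1$ arcs, so some arc $\beta$ survives them. Then $\alpha,\beta,\tau\alpha$ is a path, unless the crossing occurs at $i+r+1$ or at $i+2r+1$. In that event the intervening times are ordinary, so there are at least two choices of $\beta$, and by Claim \ref{vertex} one of them gives a path. Either way $h$ is simple, a contradiction.

Thus the $2r$ arcs of the gap $(i,i+1)$ all die at the times $i+1,\dots,i+r$. For $0\leq i\leq r$ these times are ordinary. So each of them kills exactly two arcs, both belonging to that gap. Comparing the gaps $(i-1,i)$ and $(i,i+1)$, we find that
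\begin{equation}\label{pairs}
\text{the two arcs born at time $i$ both die at time $i+r$}
\end{equation}
for $1\leq i\leq r$. The exchange of ends at time $i+r$ therefore undoes the one at time $i$. So the tracks are paired in the same way in the gaps $(0,1)$ and $(2r,2r+1)$.

Write $\pi_{\sW}$ and $\pi_{\sE}$ for the pairings in $\sW$ and $\sE$, as bijections from positive to negative tracks. Since $d=2$, the map $\tau$ acts on the tracks of each sign as an involution without fixed points. We have just shown that $\tau\pi_{\sW}\tau=\pi_{\sE}$. Hence
$$\pi_{\sW}^{-1}\pi_{\sE}=\tau\cdot(\pi_{\sE}^{-1}\tau\pi_{\sE})$$
is a product of two fixed-point-free involutions. Such a product has an even number of cycles of each length. On the other hand, each band $b_i$ changes the pairing of $\sS$ by at most a transposition involving $\zeta$. So $\pi_{\sW}^{-1}\pi_{\sE}$ is the identity, a transposition or a 3-cycle. It must be the identity.

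It follows that either $u=1$, or $C_1=C_2=C$ is an arc other than $\zeta$. Now every time kills at most two arcs, so the preceding count applies to every $i$. Therefore $u=2$, and (\ref{pairs}) holds for all $i$. Let $e_1,e_2$ be the arcs born at the crossing and $w_1,w_2$ those killed there. Then $e_1,e_2$ die together at time $r$, the arcs born at time $r$ live until time $2r\geq r+2$, and $\tau w_1,\tau w_2$ are born at time $r+1$.

Suppose $C$ is essential. It is isotopic to $e_1\cup\kappa\cup e_2$ and to $w_1\cup\kappa\cup w_2$. No track meets the interior of $\kappa$, so $\tau C$ is disjoint from every arc of the gap $(r+1,r+2)$. The band at time $r$ joins $e_1$ to $e_2$, and so can be viewed as attached to one side of $C$. Hence the arc $\beta$ born at time $r$ on the two tracks of $C$ is disjoint from $C$. It is still alive in the gap $(r+1,r+2)$, so $C,\beta,\tau C$ is a path.

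Suppose $C$ is inessential, cutting off a segment $\kappa'$ of $\partial F$. Then $e_1,\kappa,e_2,\kappa'$ bound a rectangle. The band at time $r$ lies outside the rectangle, since the new arcs are essential. Together they form an annulus which contains a copy of $e_1$, and which is bounded by $\kappa$, $\kappa'$ and the two new arcs. This annulus persists until time $2r$, and no other arc meets it. So $e_1$ is disjoint from $\tau w_1$. By Claim \ref{vertex}, $\tau w_1$ is disjoint from $\tau e_1$.

In both cases $h$ is simple, a contradiction.

\medskip
\noindent Step 4: $m=2$.

Here $-\chi(P_s)=k+2$. Suppose that $\ell(h)>k$.

For a transverse pair $P_s,F_t$, consider the part of $F_t$ below $P_s$. Erase all trivial circles from its frontier, leaving it unchanged along $\partial F$, and call the resulting subsurface $G$. Add to $G$ every complementary component that is an annulus disjoint from $\partial F$. Then discard every component that is such an annulus. Call the result $U$. Its frontier is $P_s\cap F_t$ with trivial circles and pairs of parallel circles erased, and $\chi(U)=\chi(G)$.

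Fix a level $s$ containing no vertex of the graphic. Apart from trivial circles, a center or inessential saddle changes the level set by an isotopy, or by creating or deleting two parallel circles. So it does not change $U$. An essential saddle adds a band to $G$ or removes one; we give it the sign $+$ or $-$ accordingly. An added band does not lie in a complementary annulus disjoint from $\partial F$, for it would then create a trivial circle. It follows that at a positive saddle $U$ grows, up to isotopy, and $\chi(U)$ drops by one. At a negative saddle the reverse happens.

Call $s$ {\it good} if in every gap the frontier of $U$ has an essential component. During a run of saddles of one sign the subsurfaces $U$ are nested, so their frontiers are disjoint. At a good level, therefore, $\ell(h)$ is at most the number of maximal runs in a period, or at most one if there are no essential saddles. Both signs occur equally often, so the number of runs is even, and it is at most $k+2$. Since $k$ is even and $\ell(h)>k$, we conclude:
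\begin{equation}\label{alt}
\text{a good level has $k+2$ essential saddles, alternating in sign.}
\end{equation}

The two saddles near the crossing have signs $-,+$ at the level $s_0-\epsilon$. At the level $s_0+\epsilon$ they have signs $+,-$, if they are essential. The other saddles of these two levels agree. By (\ref{alt}), the two levels are not both good. The same holds at $s_1$.

Suppose that $s_0-\epsilon$ is not good. The offending gap is $\sS$, so both arcs of $\sS$ are inessential, and both bands join one to the other. The two half-disks are disjoint and both are low. There is no peripheral circle in $\sS$, since it would persist in $\sW$. So in $\sS$ the subsurface $U$ is the union of the two half-disks, and $\chi(U)=2$. Moreover $\sN$ pairs the tracks as $\sS$ does. Each arc of $\sN$ thus joins the ends of a segment of $\partial F$ lying below the level surface, and $\sN$ has no high arc.

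If $s_0=s_1$, then $\sS$ has a low arc and $\sN$ has a high arc. By the last paragraph and its upside-down version, both levels $s_0\pm\epsilon$ are good, which is impossible. So $s_0<s_1$. The levels between them are good, and hence $s_0-\epsilon$ and $s_1+\epsilon$ are not.

By (\ref{alt}), at a level in $(s_0,s_1)$ the number $\chi(U)$ alternates between two consecutive values. These values do not change as $s$ passes a vertex, since at least two essential saddles are unaffected. At $s_0+\epsilon$ they are $1$ and $0$, taken in $\sW$ and $\sN$. The same argument at $s_1$ shows that the Euler characteristic of $U'=\overline{F\setminus U}$ also takes the values $0$ and $1$. But $\chi(U)+\chi(U')=\chi(F)+2$ is constant, so it equals $1$. Thus $F$ has genus one, a contradiction. This finishes Case 4.

\section{Main theorem, Case 5, and sharpness}

Let $F$ be a once-punctured torus. Its arcs span the Farey graph, and each circle is adjacent to just one other vertex. An Anosov map preserves a bi-infinite geodesic in the Farey graph \cite{BKKS}, so
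\begin{equation}\label{power}
\ell(h^j)=j\,\ell(h)\qquad(j\geq1).
\end{equation}
Let $x,y\subset F$ be circles meeting once. The Dehn twists $T_x,T_y$ cover the generators $\sigma_1,\sigma_2$ of the 3-string braid group, and an open book with fiber $F$ is the double cover of $S^3$ branched over the corresponding closed braid.

Suppose $M$ is Seifert fibered, and first let $d=1$. By Cases 1--3 we may assume that $M$ fibers over $S^2$ with three exceptional fibers. Two fibers of $K'$ form a genus two Heegaard surface $\Sigma\supset K'$. By the classification in \cite{BO} and \cite{BCZ}, either $\Sigma$ is vertical, or it covers a 3-bridge sphere of a link with Seifert fibered exterior.

A genus two splitting determines its hyperelliptic involution, so in the second case this link is our closed braid. A pseudo-Anosov 3-braid with non-hyperbolic closure is conjugate to some $\sigma_1^p\sigma_2^q$ \cite[Theorem 5.5]{FKP}. So we may take $h=T_x^pT_y^q$. The arc missing $y$ and its image are both disjoint from the arc missing $x$, and $\ell(h)\leq2$.

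In the vertical case one handlebody is the union of neighborhoods of two exceptional fibers and of a spanning arc of a vertical annulus between them. Let $D_1$ be the cocore disk of this arc. The rest of the annulus is an essential disk $D_2$ in the other handlebody, and $\partial D_1$ meets $\partial D_2$ twice. Put $\partial D_1$, $\partial D_2$ and $K'$ in minimal position on $\Sigma$. Since $F$ is incompressible, $K'$ cuts each $\partial D_i$ into essential arcs of the two fibers.

Call the $2j$ points of $\partial D_i\cap K'$ {\it corners}. Each corner gives a track of the disk $D_i$ in $F\times I$. This disk has index $1-j$, so by the proof of Claim \ref{saddles} it has at most $j-1$ essential saddles. These cause at most $4j-4$ changes of arc along the $2j$ tracks. So either some corner has no change, and its two arcs are isotopic, or four corners have one change, and at each of them the two arcs are disjoint.

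Choose such a corner on each disk. The four arcs at these corners lead from an arc to its translate. Arcs meeting $i$ times are at distance at most $i+1$. Hence $\ell(h)\leq2+c+i$, where $c$ is the number of changes at the chosen corners and $i$ is the number of points of $\partial D_1\cap\partial D_2$ common to their arcs. Each arc has only two corners. So if $c=2$, the average of $i$ over the sixteen choices is at most $1/2$. If $c=1$, its average over the four choices is at most $1$. If $c=0$, then $i\leq2$. In every case some choice gives $\ell(h)\leq4$.

For general $d$, the map $\pi_1(X)\to\mathbb Z/d$ induced by $\theta$ kills $\gamma$. The resulting cover of $M$ is Seifert fibered, and it is a filling of the mapping torus of $h^d$ along a slope meeting $\partial F$ once. So $d\,\ell(h)=\ell(h^d)\leq4$. This finishes Case 5 and the proof of Theorem \ref{Main}. \qed

\begin{Rem}\label{sharp}
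There are non-hyperbolic surgeries with $(d,\ell)=(1,4)$ and with $(d,\ell)=(2,2)$.

Let $h=(T_xT_y)^3T_x^2T_y^{-2}$. It acts on homology by $-\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$. This matrix is Anosov and congruent to the identity modulo $2$, so it sends no slope to itself or to a Farey neighbor. Thus $\ell(h)\geq2$, and $\ell(h^2)\geq4$ by (\ref{power}).

The map $h^2$ is $(T_x^2T_y^{-2})^2$ composed with one boundary twist. So the double cover $\widetilde M$ of $S^3$ branched over the closure of $(\sigma_1^2\sigma_2^{-2})^2$ is a filling of the mapping torus of $h^2$ with $d=1$. A Conway sphere separates the two $\sigma_1$ twist regions from the two $\sigma_2$ twist regions. It lifts to a torus splitting $\widetilde M$ into two Seifert fibered spaces over $D^2(2,2)$, so $\widetilde M$ is toroidal.

Let $\mu$ be the suspension of a boundary point under $h$, and $\lambda=\partial F$. The filling slope of $\widetilde M$ is a lift of one of the slopes $2\mu\pm\lambda$. Filling the mapping torus of $h$ along that slope, which has $d=2$, gives a manifold double covered by $\widetilde M$. It is not hyperbolic. Theorem \ref{Main} now shows that $\ell(h)=2$ and $\ell(h^2)=4$.
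\end{Rem}

\section{Knots in the 3-sphere, and surfaces of higher genus}

\noindent Proof of Corollary \ref{Sphere}:

(a) The knot $K$ is hyperbolic. Its genus is at least two, since the trefoils and the figure-eight knot are simple. For $|p|\geq2$ we apply Theorem \ref{Main}.

For the slopes $1/q$ with $|q|\geq2$ we use the standard degeneracy slope argument; compare \cite{N2}. By \cite[Theorem 8.8]{G2}, the degeneracy locus of the suspension flow is $j/1$ with $|j|\geq2$, or $j/0$ with $j\geq1$, where $|j|$ is the number of prongs at $\partial F$. Its intersection number with the slope $1/q$ is $|jq-1|\geq3$ in the first case and $|jq|\geq2$ in the second. It equals $2$ only if $j=1$, and then the invariant foliations have an interior singularity by the Euler--Poincar\'e formula.

So Fried's surgery \cite{Fr} gives a pseudo-Anosov flow on $M$ with a singular orbit. In particular $M$ is irreducible. It is not Seifert fibered, since a pseudo-Anosov flow on a Seifert fibered space is equivalent, up to finite covers, to a geodesic flow \cite{BF}. If this non-integral surgery were toroidal, then by \cite{GL} the exterior $X$ would contain an essential twice-punctured torus of slope $1/q$, and Claim \ref{count} would give $\ell(h)\leq2$. So $M$ is hyperbolic.

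(b) The knot is fibered by \cite{N}, and $|p|\geq5$ by \cite{KMOS}. Apply Case 3. \qed

\medskip
The same counts apply to surfaces of any genus. In the situation below, with the Heegaard surface assumed strongly irreducible, Thompson \cite[Section 4]{T} obtained $d\leq2g+1$.

\begin{Thm}
Suppose $h$ is complicated and $d\geq3$. Let $\Sigma\subset M$ be a closed orientable surface of genus $g$. Suppose that either $\Sigma$ is incompressible and cannot be isotoped off $K'$, or $\Sigma$ is a Heegaard surface onto which $K'$ cannot be isotoped. Then $d\leq2g-2$.
\end{Thm}

\begin{proof}
The manifold $M$ is irreducible by Case 1. If $\Sigma$ is incompressible, isotope it to meet $K'$ minimally and let $P=\Sigma\cap X$; as in Case 2, its level arcs are essential. If $\Sigma$ is a Heegaard surface, take $P$ from Section 3. By Claim \ref{count} or Claim \ref{count2}, $2g-2+n>2r$. Both sides are even, so $2g-2+n\geq nd/2+2$. Hence $2g-4\geq n(d-2)/2\geq d-2$.
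\end{proof}

\end{document}
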